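\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:upper}}
\newtheorem*{thmC}{Theorem~\ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
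\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[Optimal bounds for the $2$-Selmer group]{On optimal class group bounds for the $2$-Selmer group of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a hyperelliptic curve of genus $g$ over a number field $K$. Barrera Salazar, Pacetti and Tornar\'ia compared the $2$-Selmer rank of its Jacobian with the $2$-rank of a class group, assuming that $\cC$ has odd degree, that $K$ has odd narrow class number, and a local condition at every prime. We prove lower and upper bounds without any of these hypotheses and without their correction term at the primes over $2$. We also show that their local condition has to be amended.

We then study optimality. The upper bound is attained for every $K$ and every $g$. When $2$ splits completely in $K$, for instance when $K=\Q$, so are the lower bound and every value in between. Using two recent counting theorems, we show that the lower bound is also attained in every genus over every field of degree at least $3$.
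\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field of degree $n$, and consider the hyperelliptic curve
\[
\cC: y^2=f(x)
\]
of genus $g\ge1$, where $f\in K[x]$ is separable of degree $d=2g+1$ or $d=2g+2$. Write $J$ for its Jacobian and $A_K=K[x]/(f(x))$. The rank of $J(K)$ is usually bounded by computing the $2$-Selmer group $\Sel_2(J)$, and the expensive part of that computation is the class group of $A_K$. It is natural to ask how closely each of these two groups determines the size of the other.

Upper bounds for the Selmer rank go back to Brumer and Kramer \cite{BK77} for elliptic curves, and to Schaefer \cite{Sch95,Sch96} and Stoll \cite{Sto01} in higher genus. Li \cite{Li19} obtained upper and lower bounds differing by $1$ for certain elliptic curves over $\Q$. His result was extended to fields of odd narrow class number by Barrera Salazar, Pacetti and Tornar\'ia \cite{BPT21}, and to all number fields by Yoo and Yu \cite{YY22}, always under local hypotheses. In arbitrary genus, the main theorem of \cite{BPT23} asserts that
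\begin{equation}\label{eq:BPT}
\rk\Cl_*(A_K,\cC)-\sum_{v\mid2}(r_v-1-\dim\mathbb V_v)\le\dim\Sel_2(J)\le\rk\Cl_*(A_K,\cC)+gn.
\end{equation}
Here and below dimensions are over $\F_2$, and $\rk G=\dim G[2]$. The group $\Cl_*(A_K,\cC)$ is a class group with sign conditions, $r_v$ is the number of irreducible factors of $f$ over $K_v$, and $\mathbb V_v$ is a subspace of the residue field, of dimension at most $r_v-1$. The hypotheses are that $f$ is monic and integral of odd degree, that $K$ has odd narrow class number, and that a condition $(\dagger)$ holds at every finite place. Wang \cite{Wan26} has recently given a superelliptic analogue, with a correction term of the same kind.

In this article:
\begin{enumerate}
\item We prove bounds valid for every $\cC$ and every $K$.
\item We construct curves, in every genus, which attain them.
\end{enumerate}

\subsection{Bounds for an arbitrary curve}
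We attach two integers to $\cC$. The first one, $c(\cC)$, is read off from a class group (Definition~\ref{dfn:class}). For $f$ monic of odd degree,
\[
c(\cC)=\rk\Cl_*(A_K,\cC)-\rk\Cl(K).
\]
Its relation with ideal class groups in even degree is given in Proposition~\ref{prop:ideal}.

The second one is a finite sum $t(\cC)=\sum_vt_v$ of local terms. For finite $v$ we set $t_v=\tau_v+e_v$, where:
\begin{itemize}
\item $\tau_v$ is the dimension of the image in $H^1(K_v,J)$ of the unramified subgroup $H^1_\nr(K_v,J[2])$. The number $2^{\tau_v}$ divides the Tamagawa number of $J$ at $v$.
\item $e_v=0$ if $d$ is odd. If $d$ is even, $2^{e_v}$ is the largest power of $2$ dividing all the ramification indices of $A_K$ above $v$.
\end{itemize}
For archimedean $v$ we set $t_v=1$ if $\cC(K_v)=\emptyset$ and $g$ is odd, and $t_v=0$ otherwise.

\begin{thmA}
For every hyperelliptic curve $\cC$ over every number field $K$,
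\[
c(\cC)-t(\cC)\ \le\ \dim\Sel_2(J)\ \le\ c(\cC)+g\,[K:\Q]+t(\cC).
\]
\end{thmA}

In odd degree, $t(\cC)=0$ if and only if all the local Kummer images at finite places consist of classes of units (Lemma~\ref{lemma:val}). This is the property that $(\dagger)$ is meant to ensure, and whenever it holds we obtain \eqref{eq:BPT} with the sum over $v\mid2$ deleted. However, one of the two alternatives in $(\dagger)$ does not imply it, and the upper bound in \eqref{eq:BPT} can fail under the hypotheses stated in the arXiv version of \cite{BPT23}. Example~\ref{ex:counter} gives a counterexample and Corollary~\ref{coro:zero} a corrected criterion.

The proof compares $\Sel_2(J)$ with unramified cohomology and controls the difference by component groups, an idea due to Schaefer \cite{Sch96}. No local points have to be constructed, which is why the correction term disappears. In even degree we pass from cohomology to a class group through the descent sequence of Poonen and Schaefer \cite{PS97}.

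\subsection{Optimality}
The sharpness of \eqref{eq:BPT} was tested by computer in \cite{BPT23}, in genus $2$ and $5$ over $\Q$ and in genus $2$ over $\Q(\sqrt5)$. Most of the present article is devoted to the same question for arbitrary $g$ and $K$. Let $r$ be the number of primes of $K$ above $2$.

\begin{thmB}
Let $g\ge1$, $t\ge0$ and $0\le m\le gr$. There are infinitely many curves $\cC/K$ of genus $g$ and odd degree such that $t(\cC)=t$ and
\[
\dim\Sel_2(J)=c(\cC)+g\,[K:\Q]+t-m.
\]
\end{thmB}

Taking $m=0$, we see that the upper bound is optimal for every triple $(K,g,t)$. If $2$ splits completely in $K$, the values of $\dim\Sel_2(J)-c(\cC)$ on curves of genus $g$ with $t(\cC)=0$ are exactly $0,1,\dots,g[K:\Q]$.

The curves come from a family whose discriminant splits into linear factors, a device used by Kedlaya \cite{Ked12} to produce squarefree discriminants. Genus theory reduces the computation of $\dim\Sel_2(J)-c(\cC)$ to a local one. For the remaining fields we reach the lower bound by a different method.

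\begin{thmC}
Let $g\ge1$, and suppose that $[K:\Q]\ge3$ or that $2$ splits completely in $K$. There are infinitely many curves $\cC/K$ of genus $g$ and odd degree with $t(\cC)=0$ and $\dim\Sel_2(J)=c(\cC)$.
\end{thmC}

This last theorem, and nothing else in the article, relies on the counting results of the preprints \cite{BSW26,Oll25}.

One expects every value from $0$ to $gn$ to occur with $t(\cC)=0$ over every field, and we do not prove this. When $2$ does not split completely we miss the values strictly between $0$ and $g(n-r)$, and also the value $0$ if $K$ is quadratic. The polynomials in Theorem~\ref{thm:upper} are reducible, and we make no claim of optimality for the lower bound when $t(\cC)>0$.

\medskip
Section~\ref{s:prelim} sets up the descent. Sections~\ref{s:finite} and~\ref{s:arch} treat the finite and the archimedean places, and Section~\ref{s:main} proves Theorem~\ref{thm:main}. The two optimality theorems occupy Section~\ref{s:opt}, and Section~\ref{s:ex} gives two examples.

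\section{Preliminaries}\label{s:prelim}
Let $\Omega\subset\mathbb P^1(\overline K)$ be the set of the $2g+2$ branch points of $\cC$, and let $B_K$ be the corresponding \'etale algebra. Thus $B_K=A_K$ if $d$ is even and $B_K=A_K\times K$ if $d$ is odd. For a field $E\supset K$ we write $A_E$ and $B_E$ for the base changes, and we abbreviate these to $A_v$ and $B_v$ when $E=K_v$. The norm is denoted by $\cN$, and a subscript $\square$ indicates the classes of square norm. We let $F_v\subset H^1(K_v,J[2])$ be the image of $J(K_v)/2J(K_v)$, so that
\[
\Sel_2(J)=\{\xi\in H^1(K,J[2]):\xi_v\in F_v\text{ for all }v\}.
\]

Let $P$ be the $\F_2$-vector space of subsets of $\Omega$, and let $P_0$ consist of those of even size. Then $J[2]=P_0/\langle\Omega\rangle$, and the Weil pairing is given by the parity of the intersection. We have $H^1(E,P)=B_E^\times/B_E^{\times2}$, and the maps $\langle\Omega\rangle\to P\to P/P_0$ induce the inclusion of $E^\times$ and the norm.

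Let $H^1(E,J[2])^\circ$ be the image of $H^1(E,P_0)$. It is the kernel of the connecting map $H^1(E,J[2])\to\Br(E)[2]$. The subsets of odd size, taken up to complement, form a torsor under $J[2]$; call its class $w$. Thus $w$ vanishes over $E$ exactly when some unordered partition of $\Omega$ into two odd parts is Galois stable. The following is contained in \cite{PS97}.

\begin{lemma}\label{lemma:PS}
Put $Q(E)=(B_E^\times/E^\times B_E^{\times2})_\square$. There is an exact sequence, functorial in $E$,
\[
0\longrightarrow\langle w\rangle\longrightarrow H^1(E,J[2])^\circ\stackrel{\mu}{\longrightarrow}Q(E)\longrightarrow0 .
\]
If $\cC(E)\ne\emptyset$, then $w$ comes from $J(E)/2J(E)$.
\end{lemma}
\begin{proof}
The map $H^1(E,P_0)\to H^1(E,P)$ has as image the classes of square norm, and its kernel is generated by the torsor of odd subsets. Dividing by the image of $H^1(E,\langle\Omega\rangle)$ gives the sequence. Let $h$ be the hyperelliptic divisor class. Sending an odd set $S$ of Weierstrass points to $\sum_{\omega\in S}\omega-\frac{\#S-1}2h$ shows that $w$ maps to the class of $\Pic^1(\cC)$ in $H^1(E,J)$. This class vanishes if $\cC(E)\neq\emptyset$.
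\end{proof}

Suppose that $d$ is odd. Write $f=\lambda p$ with $p$ monic, and let $T\in A_K$ be the class of $x$. Then $J[2]$ is the space of even subsets of $\Omega\smallsetminus\{\infty\}$, which is an orthogonal summand of the space of all subsets of $\Omega\smallsetminus\{\infty\}$. Normalizing the component at $\infty$ to be $1$, the map $\mu$ becomes an isomorphism
\[
H^1(E,J[2])\simeq(A_E^\times/A_E^{\times2})_\square .
\]
By \cite[Theorem 1.1 and Lemma 2.2]{Sch95}, the image of $J(E)/2J(E)$ is generated by the classes
\begin{equation}\label{eq:xT}
\cN_{E'/E}\bigl(\lambda(a-T)\bigr),\qquad E'/E\text{ finite \'etale},\quad a\in E',\quad f(a)\in E'^{\times2}.
\end{equation}
(One reduces to monic $f$ by using the variable $\lambda x$.) For $E=K_v$, the Tate pairing $\langle\ ,\ \rangle$ is the product of the Hilbert symbols of the factors of $A_v$. By local Tate duality \cite[I.3]{Mil06}, $F_v$ is its own orthogonal complement.

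\section{Local computations at finite places}\label{s:finite}
Fix a finite place $v$, with ring of integers $\cO_v$, uniformizer $\pi$, residue field $k$ and inertia group $I$. Put $n_v=[K_v:\Q_2]$ if $v\mid 2$, and $n_v=0$ otherwise. A square class $\alpha$ in an \'etale $K_v$-algebra is called \emph{unramified} if adjoining $\sqrt\alpha$ gives an unramified extension of each factor. Under the Hilbert symbol, the unramified classes are the orthogonal complement of the units. We let $\nu\in\cO_v^\times$ represent the non-trivial unramified class of $K_v$.

\begin{dfn}
Let $X_v\subset Q(K_v)$ consist of the classes having an unramified representative, and let $U_v=\mu^{-1}(X_v)$.
\end{dfn}

Abbreviate $H^1_\nr(K_v,J[2])$ to $H_\nr$.

\begin{lemma}\label{lemma:tau}
We have
\[
\dim H_\nr/(H_\nr\cap F_v)=\tau_v,\qquad\dim F_v/(H_\nr\cap F_v)=gn_v+\tau_v,
\]
and $2^{\tau_v}$ divides the Tamagawa number of $J$ at $v$.
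\end{lemma}
\begin{proof}
The first equality holds because $F_v$ is the kernel of the map to $H^1(K_v,J)$. The second follows from it, since $\dim H_\nr=\dim J(K_v)[2]$ and $\dim F_v=\dim J(K_v)[2]+gn_v$. The image of $H_\nr$ lies in $H^1(K_v^\nr/K_v,J(K_v^\nr))$. By \cite[Proposition I.3.8]{Mil06}, in every residue characteristic this group is $H^1(k,\Phi)$, where $\Phi$ is the component group of the N\'eron model. Its order is $\#\Phi(k)$.
\end{proof}

\begin{lemma}\label{lemma:e}
The space $U_v\cap H_\nr$ has codimension at most $e_v$ in each of $U_v$ and $H_\nr$.
\end{lemma}
\begin{proof}
Note that $2^{e_v}$ is the largest power of $2$ dividing the lengths of all the $I$-orbits in $\Omega$. Let $U'\subset U_v\cap H_\nr$ be the image of $H^1_\nr(K_v,P_0)$.

The functor $H^1(k,-)$ is right exact on finite modules, so $\dim H_\nr/U'$ is at most the dimension of the cokernel of $P_0^I\to J[2]^I$. This cokernel embeds in the kernel of $\Hom(I,\F_2)\to H^1(I,P)$. By Shapiro's lemma, that kernel consists of the characters which are trivial on the stabilizer of every point of $\Omega$. If they form a space of dimension $e$, then $2^e$ divides every orbit length. Hence $\dim H_\nr/U'\le e_v$.

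Let $\widetilde U\subset H^1(K_v,P_0)$ be the preimage of $H^1_\nr(K_v,P)$. Any lift of an element of $U_v$ can be moved into $\widetilde U$ by an element of $K_v^\times$, so $\widetilde U$ maps onto $U_v$. Restriction to $I$ embeds $\widetilde U/H^1_\nr(K_v,P_0)$ in
\[
\ker\bigl(H^1(I,P_0)\to H^1(I,P)\bigr)\simeq\operatorname{coker}(P^I\to\F_2).
\]
This has dimension $0$ if some orbit is odd, and $1$ otherwise. Hence $\dim U_v/U'\le e_v$.
\end{proof}

The two lemmas together give the local estimate we need.

\begin{prop}\label{prop:local}
We have $\dim U_v/(U_v\cap F_v)\le t_v$ and $\dim F_v/(U_v\cap F_v)\le gn_v+t_v$.
\end{prop}

\subsection{The case of odd degree}
Suppose now that $f=\lambda p$ has odd degree. Then $t_v=\tau_v$, and $U_v=H_\nr$ is the group of unramified classes in $(A_v^\times/A_v^{\times2})_\square$. If $v$ is odd and $\tau_v=0$, then $U_v=F_v$.

\begin{lemma}\label{lemma:val}
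Send a class in $A_v^\times/A_v^{\times2}$ to the vector of its valuations modulo $2$ in the factors of $A_v$. The image of $F_v$ under this map has dimension $\tau_v$.
\end{lemma}
\begin{proof}
The unramified classes of $A_v$ are generated by $U_v$ and $\nu$, and $\nu$ is orthogonal to every class of square norm. So the complement $U_v^\perp$ in $H^1(K_v,J[2])$ consists of the classes whose valuations are all even. Since $F_v^\perp=F_v$, the space $U_v/(U_v\cap F_v)$ is dual to $(F_v+U_v^\perp)/U_v^\perp$.
\end{proof}

\begin{lemma}\label{lemma:isolated}
Suppose that $\lambda\in\cO_v^\times$ and $p\in\cO_v[x]$. Let $p_1$ be a monic irreducible factor of $p$, defining the field $K_1=K_v(T_1)$ with residue field $k_1$. Assume that the reductions of $p_1$ and $p/p_1$ are coprime, and that $[k_1:k(\overline T_1)]$ is odd. Then every element of $F_v$ has even valuation in $K_1$.
\end{lemma}
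\begin{proof}
Take a generator \eqref{eq:xT} with $E'$ a field, having normalized valuation $v'$ and residue field $k'$. Let $s$ be the valuation in $K_1$ of $\cN_{E'/K_v}(a-T_1)$. Taking norms down to $K_v$ gives
\[
[k_1:k]\,s=[k':k]\,v'(p_1(a)).
\]
If $v'(a)<0$, then $v'(a)$ is even, because $v'(f(a))=d\,v'(a)$. In this case $v'(p_1(a))=v'(a)\deg p_1$, and $[k_1:k]$ divides $\deg p_1$, so $s$ is even. If $p_1(a)$ is a unit then $s=0$.

In the remaining case $a$ is integral and $\overline a$ is a conjugate of $\overline T_1$. Then $[k(\overline T_1):k]$ divides $[k':k]$, and $v'(p_1(a))=v'(f(a))$ is even. Hence $[k_1:k(\overline T_1)]\,s$ is even, and so is $s$.
\end{proof}

Condition $(\dagger)$ of \cite{BPT23}, for $f$ monic and integral, asks that one of the following holds: $(\dagger.\mathrm i)$ the irreducible factors of $f$ over $K_v$ have pairwise coprime reductions; $(\dagger.\mathrm{ii})$ both $v$ and the Tamagawa number at $v$ are odd.

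\begin{coro}\label{coro:zero}
In odd degree, $t_v=0$ in each of the following cases:
\begin{enumerate}
\item The Tamagawa number at $v$ is odd (here $v$ may divide $2$).
\item The polynomial $f$ is irreducible over $K_v$.
\item The constant $\lambda$ is a unit, $p$ is integral and satisfies $(\dagger.\mathrm i)$, and $[k_i:k(\overline T_i)]$ is odd for every factor $p_i$. The conditions on $p$ hold if $\cO_v[T]$ is the maximal order of $A_v$.
\end{enumerate}
\end{coro}
\begin{proof}
The first case follows from Lemma~\ref{lemma:tau}. In the second, $J(K_v)[2]=0$ and so $H_\nr=0$. The third follows from Lemmas~\ref{lemma:val} and~\ref{lemma:isolated}.
\end{proof}

\section{Archimedean places}\label{s:arch}
Let $v$ be a real place. The real branch points, if there are any, are paired as the endpoints of the open arcs of $\mathbb P^1(\R)$ over which $\cC$ has no real point. Let $R_v\subset B_v^\times$ consist of the elements having the same sign at the two members of each pair. This group contains $\R^\times$, its elements have positive norm, and it is its own orthogonal complement under the Hilbert symbol. For complex $v$ put $R_v=B_v^\times$. In both cases let $X_v$ be the image of $R_v$ in $Q(K_v)$, let $U_v=\mu^{-1}(X_v)$, and put $n_v=0$.

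\begin{lemma}\label{lemma:arch}
We have $U_v=F_v$, except possibly when $\cC(K_v)=\emptyset$ and $g$ is odd, in which case both have dimension $1$. In particular, Proposition~\ref{prop:local} also holds at archimedean places.
\end{lemma}
\begin{proof}
Only real places need an argument. If there is a real branch point, a real change of coordinates makes $f$ monic of odd degree, with real roots $\omega_0<\dots<\omega_{2s}$. By \eqref{eq:xT}, $F_v$ is generated by the sign vectors of $a-T$ for real $a$ with $f(a)>0$. These are the vectors which, for some $i$, are positive exactly at $\omega_0,\dots,\omega_{2i}$. They span $U_v$ (compare \cite[Lemma 4.1]{BPT23}).

If there is no real branch point, then $Q(\R)=0$ and $U_v=\langle w\rangle$. The subsets of $\Omega$ fixed by conjugation are even, and those sent to their complement have size $g+1$. So for even $g$ we have $w=0$ and $\dim J(\R)[2]=g$, while for odd $g$ we have $w\ne0$ and $\dim J(\R)[2]=g+1$. Since $\dim F_v=\dim J(\R)[2]-g$, the result follows from the last assertion of Lemma~\ref{lemma:PS}.
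\end{proof}

\section{Selmer groups and class groups}\label{s:main}
For finite $v$, let $R_v\subset B_v^\times$ be the group of units of the maximal order whose norm is a square. Let $\cG_K$ and $\cG_B$ be the id\`ele class groups of $K$ and $B_K$ modulo squares. Since $B_K$ has even degree, the composite $\cG_K\to\cG_B\xrightarrow{\cN}\cG_K$ is trivial.

\begin{dfn}\label{dfn:class}
Let $\Cl_\square(\cC)$ be the quotient of $\ker(\cN:\cG_B\to\cG_K)$ by the images of $\cG_K$ and of $\prod_vR_v$. Let $\varepsilon(\cC)=0$ if $\Omega$ has a Galois stable unordered partition into two odd parts (as it does when $d$ is odd), and let $\varepsilon(\cC)=1$ otherwise. We set
\[
c(\cC)=\dim\Cl_\square(\cC)+\varepsilon(\cC).
\]
\end{dfn}

Let $X\subset Q(K)$ consist of the classes lying in $X_v$ for every $v$. Likewise, let $S_*\subset H^1(K,J[2])$ consist of the classes lying in $U_v$ for every $v$. The group $S_*$ is finite, as $U_v=H^1_\nr(K_v,J[2])$ for almost all $v$.

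\begin{prop}\label{prop:class}
The group $X$ is the character group of $\Cl_\square(\cC)$, and $\dim S_*=c(\cC)$.
\end{prop}
\begin{proof}
By class field theory, the product of the Hilbert symbols identifies the character groups of the compact groups $\cG_B$ and $\cG_K$ with $B_K^\times/B_K^{\times2}$ and $K^\times/K^{\times2}$. Norm and inclusion are adjoint, so the character group of $\ker\cN$ is $B_K^\times/K^\times B_K^{\times2}$. A class $\alpha$ kills $\cG_K$ if and only if $\cN(\alpha)$ is a square.

For finite $v$, the group $R_v$ is, modulo squares, the intersection of the units with the kernel of the norm. Its orthogonal complement is therefore generated by the unramified classes and $K_v^\times$. For archimedean $v$ the complement is $R_v$ itself. This proves the first claim.

An element of $S_*$ has locally trivial image in $\Br(K)$, hence lies in $H^1(K,J[2])^\circ$. Thus $S_*=\mu^{-1}(X)$, and Lemma~\ref{lemma:PS} gives $\dim S_*=\dim X+\varepsilon(\cC)$.
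\end{proof}

We now relate $c(\cC)$ to ideal classes. For $f$ monic of odd degree, the group $\Cl_*(A_K,\cC)$ of \cite{BPT23} is the quotient of the group of fractional ideals of $A_K$ by the ideals $(\alpha)$ such that, at each real place, $\alpha$ has the same sign at $\omega_{2i-1}$ and $\omega_{2i}$ for $1\le i\le s$. For any $f$, let $\Cl_*(B_K)$ be the quotient of the group of fractional ideals of $B_K$ by the ideals $(\alpha)$ with $\alpha\in R_v$ for all real $v$.

\begin{prop}\label{prop:ideal}
\leavevmode
\begin{enumerate}
\item If $f$ is monic of odd degree, then $c(\cC)=\rk\Cl_*(A_K,\cC)-\rk\Cl(K)$.
\item Let $\rho$ be the $2$-rank of the narrow class group of $K$, and let $r_2$ be the number of complex places of $K$. If $e_v=0$ for all finite $v$, then
\[
-2\rho\le\dim\Cl_\square(\cC)-\rk\Cl_*(B_K)\le\rho+r_2 .
\]
In particular, the two ranks are then equal if $K=\Q$.
\end{enumerate}
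\end{prop}
\begin{proof}
(1) The group $\Hom(\Cl_*(A_K,\cC),\pm1)$ consists of the square classes of $A_K$ which are unramified at all finite places and which, at each real place, are positive at $\omega_0$ and have the same sign at $\omega_{2i-1}$ and $\omega_{2i}$. The norm maps it to the group of totally positive classes of $K$ unramified at all finite places, which is $\Hom(\Cl(K),\pm1)$. Since $d$ is odd, the inclusion is a section of this map. Its kernel is $X$.

(2) The localization map
\[
\theta:K^\times/K^{\times2}\longrightarrow\bigoplus_{v\nmid\infty}K_v^\times/\langle\nu\rangle K_v^{\times2}
\]
is dual to $\prod_{v\nmid\infty}\cO_v^\times/\cO_v^{\times2}\to\cG_K$. Hence $\dim\ker\theta=\rho$, and $\operatorname{coker}\theta$ is dual to the group of totally positive square classes with even valuation everywhere. The latter has dimension $\rho+r_2$ (see \cite{DV18}).

The group $Y=\Hom(\Cl_*(B_K),\pm1)$ consists of the square classes of $B_K$ which are unramified at finite places and lie in $R_v$ at real places. As $\cN(Y)\subset\ker\theta$, the subgroup $Y_\square$ has codimension at most $\rho$. Because $e_v=0$, an element of $K_v^\times$ which is unramified in $B_v$ is already unramified in $K_v$. So the kernel of $Y_\square\to X$ is the image of $\ker\theta$. For the same reason, if $\alpha$ represents an element of $X$ and we choose $a_v\in K_v^\times$ with $a_v\alpha$ unramified, then $(a_v)$ is a well defined element of $\operatorname{coker}\theta$. It vanishes exactly when $\alpha$ comes from $Y_\square$. Both inequalities follow.
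\end{proof}

\begin{thm}\label{thm:main}
For every hyperelliptic curve $\cC$ over every number field $K$,
\[
c(\cC)-t(\cC)\ \le\ \dim\Sel_2(J)\ \le\ c(\cC)+g\,[K:\Q]+t(\cC).
\]
\end{thm}
\begin{proof}
The group $S_*\cap\Sel_2(J)$ is the kernel of each of the maps
\[
S_*\to\bigoplus_vU_v/(U_v\cap F_v),\qquad\Sel_2(J)\to\bigoplus_vF_v/(U_v\cap F_v).
\]
By Proposition~\ref{prop:local} and Lemma~\ref{lemma:arch}, its codimension is at most $t(\cC)$ in $S_*$, and at most $g\sum_vn_v+t(\cC)=gn+t(\cC)$ in $\Sel_2(J)$. Now apply Proposition~\ref{prop:class}.
\end{proof}

\section{Optimality of the bounds}\label{s:opt}

\subsection{A family of curves}
For $\lambda\ne0$ and distinct $b_1,\dots,b_g\notin\{0,-4\}$, consider
\begin{equation}\label{eq:family}
\cC:y^2=\lambda\,x\,q_1(x)\cdots q_g(x),\qquad q_i(x)=(x-1)^2-b_ix .
\end{equation}
The discriminant of $q_i$ is $b_i(b_i+4)$, and we have $q_i(0)=1$ and $q_i-q_j=(b_j-b_i)x$. The algebra attached to $\cC$ is the product of the base field and of quadratic algebras $L_1,\dots,L_g$. The component $T_i\in L_i$ of $T$ satisfies $(T_i-1)^2=b_iT_i$.

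For a non-zero scalar $a$, let $[a]_i$ be the class with component $a$ in $L_i$ and $1$ elsewhere, and put $[a]_{\ge i}=\prod_{j\ge i}[a]_j$. Let $\Lambda_v\subset H^1(K_v,J[2])$ be generated by the $[a]_i$ with $a\in K_v^\times$. Writing $(\ ,\ )$ for the Hilbert symbol of $K_v$, we have
\[
\langle[a]_i,\alpha\rangle=(a,\cN\alpha_i),
\]
where $\alpha_i$ is the component of $\alpha$ in $L_i$. By Hilbert's Theorem 90, $\cN\alpha_i$ is a square if and only if $\alpha_i$ is a scalar times a square. Therefore
\begin{equation}\label{eq:lagr}
\Lambda_v^\perp=\Lambda_v .
\end{equation}

We compute $F_v\cap\Lambda_v$ when the roots of the $q_i$ form a chain of nested clusters around $1$, in the language of \cite{DDMM23}.

\begin{lemma}\label{lemma:chain}
Let $v$ be finite, let $0\le m\le g$, and let $\lambda,\beta_1,\dots,\beta_g\in K_v^\times$. Put $\kappa_i=\lambda\prod_{j<i}(-\beta_j)$, and assume that:
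\begin{itemize}
\item each $K_v(\sqrt{\beta_i})/K_v$ is ramified;
\item for $i\le m$, $\kappa_i$ is a non-square of even valuation and $(\beta_i,\kappa_i)=1$;
\item for $i>m$, either $\kappa_i$ is a square or $(\beta_i,\kappa_i)=-1$.
\end{itemize}
Let $b_i=\beta_i\eta_i^2$, where $\eta_0=1$, $\eta_i\in K_v^\times$ and all the ratios $\eta_i/\eta_{i-1}$ are sufficiently small. Then the curve \eqref{eq:family} over $K_v$ satisfies
\begin{equation}\label{eq:chain}
F_v\cap\Lambda_v=\Bigl\{\prod_{i=1}^g[a_i]_{\ge i}\ :\ (a_i,\kappa_i)=1\text{ for all }i\le m\Bigr\}.
\end{equation}
This space contains $U_v$ with codimension $gn_v-m$. In particular $\tau_v=0$.
\end{lemma}

Note that the condition imposed on $(b_1,\dots,b_g)$ is open.

\begin{proof}
We write $\approx$ between two elements whose quotient is so close to $1$ that it is a square. Only finitely many such approximations occur, because $K_v$ has finitely many square classes. We have $L_i\simeq K_v(\sqrt{\beta_i})$ and $|T_i-1|=|b_i|^{1/2}$.

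\smallskip
\noindent{\bf Claim 1:} if $(a,\kappa_i)=1$, then $[a]_{\ge i}\in F_v$.
\smallskip

Write $a=\cN\zeta$, with $\zeta$ in the \'etale algebra $E'=K_v[u]/(u^2-\kappa_i)$. Choose $\theta\in K_v^\times$ with $\eta_i/\theta$ and $\theta/\eta_{i-1}$ both small, and put $z=\theta\zeta$ and $x=1+z$. Then $x\approx1$, and
\[
q_j(x)\approx-b_j\quad(j<i),\qquad q_j(x)\approx z^2\quad(j\ge i).
\]
So $f(x)$ is $\kappa_i$ times a square, which is a square in $E'$. By \eqref{eq:xT}, $\cN_{E'/K_v}(x-T)\in F_v$. Its component in $K_v$ is $\approx1$. Its component in $L_j$ is $\approx(1-T_j)^2$ for $j<i$, and $\approx\cN z=\theta^2a$ for $j\ge i$. This proves the claim.

\smallskip
\noindent{\bf Claim 2:} for $i\le m$ there is $\xi_i\in F_v$ such that $\langle[a]_{\ge l},\xi_i\rangle$ equals $(a,\kappa_l)$ if $l\le i$, and $1$ if $l>i$.
\smallskip

Since $(\beta_i,\kappa_i)=1$, there is $\zeta\in K_v^\times$ with $\zeta^2-\beta_i\in\kappa_iK_v^{\times2}$. Put $x=1+\eta_i\zeta$. Modulo squares, $q_j(x)$ equals $-\beta_j$ for $j<i$, equals $\kappa_i$ for $j=i$, and is trivial for $j>i$. Hence $f(x)$ is a square and $\xi_i=\lambda(x-T)$ lies in $F_v$. Its pairing with $[a]_{\ge l}$ is $(a,\prod_{j\ge l}q_j(x))$, which has the stated value.

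\smallskip
For $i>m$, the group $K_v^\times$ is generated by $\beta_i$ and the elements $a$ with $(a,\kappa_i)=1$, and $[\beta_i]_i$ is trivial. So Claim 1 and descending induction on $i$ show that $[a]_i\in F_v$ for all $i>m$ and all $a$. Together with Claim 1 for $i\le m$, this gives the inclusion $\supset$ in \eqref{eq:chain}. The opposite inclusion holds because $F_v$ is orthogonal to $\xi_1,\dots,\xi_m$.

As $\kappa_1,\dots,\kappa_m$ are non-squares, pairing with $\xi_1,\dots,\xi_m$ gives $m$ independent linear forms on $\Lambda_v$. Since $\dim\Lambda_v=g(n_v+1)$, we get $\dim(F_v\cap\Lambda_v)=g(n_v+1)-m$. Finally, each $L_i$ is ramified, so the $g$ classes $[\nu]_{\ge i}$ form a basis of $U_v$. They lie in \eqref{eq:chain} because $\kappa_1,\dots,\kappa_m$ have even valuation.
\end{proof}

\begin{lemma}\label{lemma:exist}
Elements $\beta_i$ as in Lemma~\ref{lemma:chain} exist if $m=0$, for any $v$ and $\lambda$. They exist for any $m$ if $v\mid2$ and $\lambda\in\nu K_v^{\times2}$.
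\end{lemma}
\begin{proof}
If $v\mid2$ there is a unit $\beta$ with $K_v(\sqrt\beta)/K_v$ ramified. After replacing it by $\nu\beta$ if necessary, $-\nu\beta$ is not a square. Take $\beta_1=\dots=\beta_m=\beta$. Then $\kappa_1,\dots,\kappa_m$ alternate between the classes of $\nu$ and $-\nu\beta$, and both are orthogonal to $\beta$.

For $i>m$ we choose the $\beta_i$ successively, of odd valuation. Such elements generate $K_v^\times$, so we can arrange that $(\beta_i,\kappa_i)=-1$ whenever $\kappa_i$ is not a square.
\end{proof}

\subsection{The upper bound and the intermediate values}
Let $\cO$ be the ring of integers of $K$, and let $Nv$ be the norm of a finite place $v$. We need an elementary sieve.

\begin{lemma}\label{lemma:sieve}
Let $c_1,\dots,c_l\in\cO$, and let $\Sigma$ be a finite set of finite places containing those of norm at most $l$. For $v\in\Sigma$, let $W_v\subset\cO_v$ be open and non-empty. There is $b\in\cO$ such that $b\in W_v$ for $v\in\Sigma$, and $v(b+c_i)\le1$ for all $i$ and all finite $v\notin\Sigma$.
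\end{lemma}
\begin{proof}
Consider the $b\in\cO$ whose conjugates have absolute value at most $Y$, and let $Y\to\infty$. Those satisfying the conditions at $\Sigma$ and at the places of norm at most $M$ have lower density $\gg\prod_{v\notin\Sigma}(1-l/Nv^2)>0$, uniformly in $M$. An ideal $\mathfrak a$ has $O(Y^n/N\mathfrak a)$ non-zero elements with conjugates of size $O(Y)$. So the $b$ which fail at some place of norm greater than $M$ have upper density $O(\sum_{Nv>M}Nv^{-2})$. It suffices to take $M$ large.
\end{proof}

\begin{thm}\label{thm:upper}
Let $g\ge1$, $t\ge0$ and $0\le m\le gr$. There are infinitely many curves $\cC/K$ of genus $g$ and odd degree such that $t(\cC)=t$ and
\[
\dim\Sel_2(J)=c(\cC)+g\,[K:\Q]+t-m.
\]
\end{thm}
\begin{proof}
We use the curve \eqref{eq:family} with $b_i=b+a_i$, choosing first the $a_i$ and then $b$. Write $m=\sum_{v\mid2}m_v$ with $0\le m_v\le g$, and put $m_v=0$ for odd $v$. Fix $\lambda\in\cO$ lying in the class of $\nu$ at every $v\mid 2$. Let $\Sigma_0$ consist of the places dividing $2\lambda$ and those of norm at most $3g$. For $v\in\Sigma_0$, Lemmas~\ref{lemma:chain} and~\ref{lemma:exist} provide a tuple $(b_{i,v})_i\in\cO_v^g$ in a neighbourhood of which the conclusions of Lemma~\ref{lemma:chain} hold with $m=m_v$.

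\smallskip
\noindent{\it Step 1: the $a_i$.} Say that two distinct indices $i,j$ are \emph{linked} at a finite place $v\notin\Sigma_0$ if $a_i-a_j$ is congruent to $0$ or $\pm4$ modulo $v$. Using Lemma~\ref{lemma:sieve}, choose $a_1,\dots,a_g\in\cO$ successively so that:
\begin{itemize}
\item $a_l$ is close to $b_{l,v}$ for all $v\in\Sigma_0$;
\item $l$ is linked to no smaller index at any place where two indices smaller than $l$ are linked;
\item $v(a_l-a_i)\le1$ for all $i<l$ and all $v\notin\Sigma_0$.
\end{itemize}
The second condition excludes fewer than $Nv$ residues. It concerns finitely many places, because the differences $a_i-a_j$ are non-zero and $2$-adically small, hence different from $0$ and $\pm4$.

By construction, all the pairs linked at a given $v$ have the same larger index $l$. Suppose that $a_l\equiv a_i$ modulo $v$. If another pair $\{j,l\}$ were linked at $v$, then $\{i,j\}$ would be too, which is impossible. So a pair with $a_i\equiv a_j$ is the only pair linked at $v$. Let $\Sigma_1$ be the set of places outside $\Sigma_0$ at which such a pair exists. Call a finite place \emph{free} if it is outside $\Sigma_0$ and no pair is linked at it. Almost all places are free.

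\smallskip
\noindent{\it Step 2: auxiliary primes.} Let $\Sigma_2$ be a set of $t$ free places at which $\lambda\prod_{l>1}(a_1-a_l)$ is a square, and put $\Sigma'=\Sigma_2\cup\{v\mid2\}$. For each index $i$ and each class in $\prod_{v\in\Sigma'}K_v^\times/K_v^{\times2}$, choose a totally positive $\gamma\in K^\times$ in that class whose divisor outside $\Sigma'$ is a single free prime. We say that $\gamma$ and this prime are \emph{attached to $i$}. Every ray class contains infinitely many primes, so this is possible with all the primes distinct. Let $\Sigma_3$ be the set of these primes.

\smallskip
\noindent{\it Step 3: the choice of $b$.} By Lemma~\ref{lemma:sieve} there is $b\in\cO$ such that the $b_i=b+a_i$ satisfy the following conditions.
\begin{itemize}
\item For $v\in\Sigma_0$, the tuple $(b_i)$ lies in the chosen neighbourhood.
\item For $v\in\Sigma_1$ dividing $a_i-a_j$, with $i<j$, we have $v(b_j)=5$ and $-\kappa b_j$ is not a square in $K_v$, where $\kappa=\lambda\prod_{l\ne j}(a_j-a_l)$.
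\item For $v\in\Sigma_2$, we have $v(b_1)=6$.
\item For $v\in\Sigma_3$ attached to $i$, we have $v(b_i)=1$.
\item For every other finite $v$ and every $i$, we have $v(b_i)\le1$ and $v(b_i+4)\le1$.
\end{itemize}

\smallskip
\noindent{\it Step 4: the local terms.} For $v\in\Sigma_0$ we have $\tau_v=0$ by Lemma~\ref{lemma:chain}. For $v\notin\Sigma_0\cup\Sigma_1\cup\Sigma_2$, the polynomials $x,q_1,\dots,q_g$ have pairwise coprime reductions and discriminants of valuation at most $1$. Thus $\cO_v[T]$ is maximal, and $\tau_v=0$ by Corollary~\ref{coro:zero}.

Let $v\in\Sigma_1$, with $i,j,\kappa$ as in Step 3. Then $v(b_i)=v(\kappa)=1$, and both $L_i$ and $L_j$ are ramified at $v$. By Step 1, the other $q_l$ have separable reductions, coprime to those of the remaining factors. So Lemma~\ref{lemma:isolated} shows that the elements of $F_v$ have even valuation outside $L_i$ and $L_j$.

Put $z=\pi\sqrt\kappa$. We have $q_j(1+z)\approx z^2$, and $q_l(1+z)\approx-b_l\approx a_j-a_l$ for $l\ne j$. Hence $f(1+z)$ is a square in $K_v(\sqrt\kappa)$, and $(1-T)^2-z^2\in F_v$ by \eqref{eq:xT}. Comparing valuations, this class equals $[-\kappa]_j$. Since $b_j$ is a square in $L_j\otimes K_v$, it also equals $[-\kappa b_j]_j=[\nu]_j$. All elements of $F_v$ are orthogonal to it, so they have even valuation in $L_j$. As their norm is a square, they have even valuation in $L_i$ as well. By Lemma~\ref{lemma:val}, $\tau_v=0$.

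Let $v\in\Sigma_2$. Then $L_1$ is unramified at $v$. By Lemma~\ref{lemma:isolated}, the elements of $F_v$ have even valuation outside $L_1$, so the norm condition gives $\tau_v\le1$. By the choice of $\Sigma_2$, both $f(1+\pi)$ and $f(1+\pi^2)$ are squares. Since $1-T_1$ has valuation $3$, the product of the two resulting classes is $[\pi]_1$. Hence $\tau_v=1$ and
\[
F_v=(F_v\cap U_v)\oplus\langle[\pi]_1\rangle .
\]
The hyperplane $F_v\cap U_v$ of $U_v$ must be the one orthogonal to $[\pi]_1$, so it contains $U_v\cap\Lambda_v$ by \eqref{eq:lagr}. We conclude that
\begin{equation}\label{eq:plus1}
\dim(F_v\cap\Lambda_v)=\dim(U_v\cap\Lambda_v)+1\qquad(v\in\Sigma_2).
\end{equation}
In all, $t(\cC)=t$, and $F_v=U_v$ at every place outside $\Sigma'$, including the archimedean ones.

\smallskip
\noindent{\it Step 5: the global count.} Let $H\subset H^1(K,J[2])$ consist of the classes lying in $F_v=U_v$ for all $v\notin\Sigma'$, and let $\overline H$ be its image in $\prod_{v\in\Sigma'}H^1(K_v,J[2])$. Each $F_v$ is isotropic, so Hilbert reciprocity shows that $\overline H$ is isotropic.

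If $\gamma$ is attached to $i$, then $[\gamma]_i\in H$. Indeed, $\gamma$ is totally positive, and the only prime outside $\Sigma'$ at which it is not a unit ramifies in $L_i$. Therefore $\overline H$ contains $\prod_{v\in\Sigma'}\Lambda_v$, and by \eqref{eq:lagr} it equals this product.

The groups $\Sel_2(J)$ and $S_*$ are the preimages in $H$ of $\prod_{v\in\Sigma'}F_v$ and $\prod_{v\in\Sigma'}U_v$. By Lemma~\ref{lemma:chain} and \eqref{eq:plus1},
\begin{align*}
\dim\Sel_2(J)-c(\cC)&=\sum_{v\in\Sigma'}\bigl(\dim(F_v\cap\Lambda_v)-\dim(U_v\cap\Lambda_v)\bigr)\\
&=\sum_{v\mid2}(gn_v-m_v)+t=gn-m+t .
\end{align*}
The primes of $\Sigma_3$ ramify in $K(J[2])$ and can be taken arbitrarily large, so we obtain infinitely many curves.
\end{proof}

\begin{coro}
Suppose that $2$ splits completely in $K$, and let $g\ge1$. As $\cC$ runs over the curves of genus $g$ with $t(\cC)=0$, the difference $\dim\Sel_2(J)-c(\cC)$ takes exactly the values $0,1,\dots,g[K:\Q]$, each of them infinitely often.
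\end{coro}

\subsection{The lower bound}
We now play an average against a change of parity under twisting, as Bhargava and Shankar do in \cite{BS15}. The twists are chosen to modify one local condition at a time, following Mazur and Rubin \cite{MR10}.

Let $d=2g+1$. Consider the curves $y^2=p(x)=x^d+c_1x^{d-1}+\dots+c_d$ over $K$, up to the scalings $c_i\mapsto a^{2i}c_i$, and order them by the height of $(c_i)$ in the weighted projective space $\mathbb P(2,4,\dots,2d)$. We use three known results.
\begin{enumerate}
\item[(a)] In a family of these curves defined by congruence conditions at finitely many primes, the upper limit of the average of $\#\Sel_2(J)$ is at most $3$. This is due to Bhargava and Gross \cite{BG13} over $\Q$, and to Bhargava, Shankar and Wang \cite[Theorem 5 and \S6.1]{BSW26} in general.
\item[(b)] Consider instead the polynomials with $c_1=0$, up to the scalings $c_i\mapsto a^ic_i$, with the height of $\mathbb P(2,3,\dots,d)$. Put $\sigma=2+3+\dots+d$. There is $\delta>0$ such that, for large $M$, the number of classes of height less than $Z$ whose minimal discriminant is divisible by $\fp^2$ for some prime with $N\fp>M$ is $O_\epsilon(Z^{\sigma+\epsilon}/M+Z^{\sigma-\delta})$. This is the case $A_{2g}$ of a theorem of Oller \cite[Theorem 1.2]{Oll25}.
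\item[(c)] Let $J^D$ be the Jacobian of $y^2=Dp(x)$, with local images $F_v^D\subset H^1(K_v,J[2])$. Then
\[
\dim\Sel_2(J)-\dim\Sel_2(J^D)\equiv\sum_v\dim F_v/(F_v\cap F_v^D)\pmod 2 .
\]
This is due to Yu \cite[\S5]{Yu16}, building on Poonen and Rains \cite{PR12}.
\end{enumerate}

\begin{lemma}\label{lemma:tail}
In the ordering used in \textup{(a)}, the curves whose minimal discriminant is divisible by $\fp^2$ for some prime with $N\fp>M$ have upper density tending to $0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
By \cite[Proposition 2.1]{BSW26}, the curves up to a given height are represented by a positive proportion of the integral polynomials for which all conjugates of $c_i$ are $O(Y^i)$, for a suitable $Y$. The map $p(x)\mapsto d^dp((x-c_1)/d)$ has fibres of size $O(Y^n)$ on this set, and it takes values in the analogous set with $c_1=0$, which has $\asymp Y^{n\sigma}$ elements. So it is enough to bound the proportion of the latter set with non-zero discriminant divisible by some $\fp^2$ with $N\fp>M$.

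For a given prime with $N\fp\le Y$, counting residues modulo $\fp^2$ gives the proportion $O(N\fp^{-2})$. For every $\fp$, the same bound holds for the polynomials which are not minimal at $\fp$ in the sense of (b), as they have a non-zero coefficient in $\fp^2$. Finally, a class of height between $Z$ and $2Z$ contains $O(Y^n/Z)$ of our polynomials, and it contains none unless $Z\ll Y^n$. Applying (b) with $M=Y$ and summing over powers $Z$ of $2$, we find that the remaining polynomials number $o(Y^{n\sigma})$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $g\ge1$, and suppose that $[K:\Q]\ge3$ or that $2$ splits completely in $K$. There are infinitely many curves $\cC/K$ of genus $g$ and odd degree with $t(\cC)=0$ and $\dim\Sel_2(J)=c(\cC)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:upper} we may assume that $n\ge3$ and that $n_{v_0}\ge2$ for some $v_0\mid2$. By Theorem~\ref{thm:main}, it suffices to find infinitely many curves with $t(\cC)=0$ and trivial Selmer group.

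\smallskip
\noindent{\it Step 1: the places over $2$.} For $v\mid2$, let $G_v$ be the group of classes of units $D$ with $(D,\pi)=1$. It has dimension $n_v$. In Lemma~\ref{lemma:chain} take $\lambda=D\in G_v$, $\beta_1=\pi$ and $\beta_i=\nu\pi$ for $i\ge2$. Then $\kappa_1=D$, while for $i\ge2$ the class of $\kappa_i$ alternates between $-\pi D$ and $\nu D$, so that $(\beta_i,\kappa_i)=-1$. The lemma applies with $m=0$ if $D=1$, and with $m=1$ otherwise.

We thus obtain a monic polynomial $p_v$ over $K_v$ with the following properties. All its twists by $G_v$ have $\tau_v=0$, and $F_v^1=\Lambda_v$. For $D\ne1$, the space $F_v^1\cap F_v^D$ is the kernel of the non-zero linear form
\[
\phi_D:\prod_i[a_i]_{\ge i}\longmapsto(a_1,D)
\]
on $F_v^1$, and $D\mapsto\phi_D$ is a homomorphism. These properties persist for polynomials close to $p_v$. Indeed, Krasner's lemma identifies the algebras, and the finitely many generators \eqref{eq:xT} of each $F_v^D$ keep their square classes.

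\smallskip
\noindent{\it Step 2: a family.} Represent each element of $G=\prod_{v\mid2}G_v$ by a totally positive $D\in\cO$, and let $\Sigma$ be the set of places dividing $2$ or one of these $D$. Let $\cF$ be the family of curves which, up to scaling over $K_v$:
\begin{itemize}
\item are close to $p_v$, for $v\mid2$;
\item are close to a fixed irreducible polynomial over $K_v$, for odd $v\in\Sigma$;
\item are integral with discriminant of valuation at most $1$, for finite $v\notin\Sigma$.
\end{itemize}
By Step 1 and Corollary~\ref{coro:zero}, all the twists by $G$ of a curve in $\cF$ have $t(\cC)=0$. In particular they have the same local images away from $2$. Write $S^D=\Sel_2(J^D)$.

Let $\cF_M$ be defined by imposing the last condition only for $Nv\le M$. That condition has positive local density $1-O(Nv^{-2})$. So Lemma~\ref{lemma:tail} shows that $\cF$ has positive density, equal to the limit of the densities of the $\cF_M$. The twist $(c_i)\mapsto(D^ic_i)$ maps $\cF_M$ bijectively onto a family as in (a). If the neighbourhoods at $\Sigma$ are small enough, it multiplies all heights by the same constant. Letting $M\to\infty$, we find that for each $D\in G$ the average of $\#S^D$ over $\cF$ has upper limit at most $3$.

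\smallskip
\noindent{\it Step 3: comparing twists.} Let $v\mid2$, let $D'\in G$ be trivial at $v$, and let $1\ne D\in G_v$. The intersection of $S^{D'}$ and $S^{DD'}$ is the kernel of $\phi_D$ on $S^{D'}$, and it has codimension at most $1$ in each of them. By (c), their dimensions have opposite parity. Hence there are two possibilities:
\begin{itemize}
\item $\phi_D$ vanishes on $S^{D'}$, and $\dim S^{DD'}=\dim S^{D'}+1$;
\item $\phi_D$ does not vanish on $S^{D'}$, and $S^{DD'}$ is a hyperplane of $S^{D'}$.
\end{itemize}

Suppose that only finitely many curves in $\cF$ have $S^D=0$ for some $D\in G$. For all the other curves, $\#S^{D'}+\#S^{DD'}$ equals $6$ if the two dimensions are $1$ and $2$, and it is at least $12$ otherwise. By Step 2, all the groups $S^D$ have dimension $1$ or $2$ on a subset of $\cF$ of relative density one. That subset contains a curve with $\dim S^1=2$, since otherwise $\#S^D$ would have average at least $4$ for $1\ne D\in G_{v_0}$. Fix such a curve.

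No $\phi_D$ with $1\ne D\in G_{v_0}$ vanishes on $S^1$, for that would give $\dim S^D=3$. So $G_{v_0}$ embeds in the dual of $S^1$. As $n_{v_0}\ge2$, we get $n_{v_0}=2$, and the embedding is an isomorphism. Since $n\ge3$, there is another place $v_1\mid2$. Take $1\ne D'\in G_{v_1}$. Then $S^{D'}$ is a line in $S^1$, so some $\phi_D$ with $D\in G_{v_0}$ does not vanish on it. This gives $S^{DD'}=0$, a contradiction.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Curves of even degree}
\begin{exm}
Let $g$ be even, and let $f\in\Z[x]$ be monic of degree $2g+2$, irreducible modulo $2$ and with squarefree discriminant. Then $e_v=0$ at every prime.

At an odd prime, the Weierstrass model is regular with geometrically integral special fibre, so the Tamagawa number is $1$ \cite[\S9.5]{BLR90}. At $2$, Frobenius permutes $\Omega$ cyclically. The only non-trivial partition into two parts which it preserves has parts of odd size $g+1$, so $J(\Q_2)[2]=0$ and $\tau_2=0$. Hence $t(\cC)=0$.

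The Galois group of $f$ is transitive and is generated by its inertia subgroups, hence by transpositions. So it is the full symmetric group and $\varepsilon(\cC)=1$. Theorem~\ref{thm:main} and Proposition~\ref{prop:ideal} give
\[
\rk\Cl_*(B_\Q)+1\le\dim\Sel_2(J)\le\rk\Cl_*(B_\Q)+1+g .
\]
If $f$ has no real root, $\Cl_*(B_\Q)$ is the ordinary class group of $\Q[x]/(f(x))$. This applies, for instance, to $f=x^6+x+1$, of discriminant $-101\cdot431$.
\end{exm}

\subsection{The condition \texorpdfstring{$(\dagger.\mathrm i)$}{(dagger.i)}}
\begin{exm}\label{ex:counter}
Let $K=\Q$ and
\[
\cC:y^2=x(x^2-47x+1).
\]
The quadratic factor has discriminant $3^2\cdot5\cdot7^2$, so $A_\Q=\Q\times\Q(\sqrt5)$. This factor is irreducible over $\Q_3$, $\Q_5$ and $\Q_7$, and it is separable modulo every other prime. It is also coprime to $x$ modulo every prime. Thus $(\dagger.\mathrm i)$ holds everywhere. The translation $x\mapsto x+1$ makes the coefficient of $x^2$ even, as is required in \cite{BPT23}. Both $\Q$ and $\Q(\sqrt5)$ have narrow class number $1$, so \eqref{eq:BPT} would give $\dim\Sel_2(J)\le1$.

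Let $T_1=(47+21\sqrt5)/2$. The point $(0,0)$ maps to the class of $(1,-T_1)$, which is a non-trivial class of units because $-T_1$ is totally negative. The point $(64,264)$ maps to
\[
(64,\,64-T_1)=\Bigl(64,\ 3\cdot\frac{27-7\sqrt5}2\Bigr).
\]
Since $(27-7\sqrt5)/2$ has norm $121$, this class has odd valuation at the inert prime $3$. The two classes are therefore independent, and $\dim\Sel_2(J)\ge2$.

Here $\tau_3=1$, so there is no conflict with Theorem~\ref{thm:main}. What fails at $3$ is the additional hypothesis in Corollary~\ref{coro:zero}(3), since $[k_1:k(\overline T_1)]=2$.
\end{exm}

\begin{thebibliography}{DDMM23}

\bibitem[BG13]{BG13}
M. Bhargava and B. H. Gross.
The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point.
In \emph{Automorphic representations and $L$-functions}, pages 23--91. Tata Inst. Fund. Res., Mumbai, 2013.

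\bibitem[BK77]{BK77}
A. Brumer and K. Kramer.
The rank of elliptic curves.
\emph{Duke Math. J.}, 44:715--743, 1977.

\bibitem[BLR90]{BLR90}
S. Bosch, W. L\"utkebohmert and M. Raynaud.
\emph{N\'eron models}. Springer, 1990.

\bibitem[BPT21]{BPT21}
D. Barrera Salazar, A. Pacetti and G. Tornar\'ia.
On 2-Selmer groups and quadratic twists of elliptic curves.
\emph{Math. Res. Lett.}, 28:1633--1660, 2021.

\bibitem[BPT23]{BPT23}
D. Barrera Salazar, A. Pacetti and G. Tornar\'ia.
On the 2-Selmer group of Jacobians of hyperelliptic curves.
arXiv:2308.08663.

\bibitem[BS15]{BS15}
M. Bhargava and A. Shankar.
Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank 0.
\emph{Ann. of Math.}, 181:587--621, 2015.

\bibitem[BSW26]{BSW26}
M. Bhargava, A. Shankar and X. Wang.
Geometry-of-numbers methods over global fields II: Coregular representations.
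arXiv:2604.16978.

\bibitem[DDMM23]{DDMM23}
T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan.
Arithmetic of hyperelliptic curves over local fields.
\emph{Math. Ann.}, 385:1213--1322, 2023.

\bibitem[DV18]{DV18}
D. S. Dummit and J. Voight.
The 2-Selmer group of a number field and heuristics for narrow class groups and signature ranks of units.
\emph{Proc. Lond. Math. Soc.}, 117:682--726, 2018.

\bibitem[Ked12]{Ked12}
K. S. Kedlaya.
A construction of polynomials with squarefree discriminants.
\emph{Proc. Amer. Math. Soc.}, 140:3025--3033, 2012.

\bibitem[Li19]{Li19}
C. Li.
2-Selmer groups, 2-class groups and rational points on elliptic curves.
\emph{Trans. Amer. Math. Soc.}, 371:4631--4653, 2019.

\bibitem[Mil06]{Mil06}
J. S. Milne.
\emph{Arithmetic duality theorems}. Second edition, BookSurge, 2006.

\bibitem[MR10]{MR10}
B. Mazur and K. Rubin.
Ranks of twists of elliptic curves and Hilbert's tenth problem.
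\emph{Invent. Math.}, 181:541--575, 2010.

\bibitem[Oll25]{Oll25}
M. Oller.
Geometry-of-numbers over number fields and the density of ADE families of curves having squarefree discriminant.
arXiv:2505.11301.

\bibitem[PR12]{PR12}
B. Poonen and E. Rains.
Random maximal isotropic subspaces and Selmer groups.
\emph{J. Amer. Math. Soc.}, 25:245--269, 2012.

\bibitem[PS97]{PS97}
B. Poonen and E. F. Schaefer.
Explicit descent for Jacobians of cyclic covers of the projective line.
\emph{J. Reine Angew. Math.}, 488:141--188, 1997.

\bibitem[Sch95]{Sch95}
E. F. Schaefer.
2-descent on the Jacobians of hyperelliptic curves.
\emph{J. Number Theory}, 51:219--232, 1995.

\bibitem[Sch96]{Sch96}
E. F. Schaefer.
Class groups and Selmer groups.
\emph{J. Number Theory}, 56:79--114, 1996.

\bibitem[Sto01]{Sto01}
M. Stoll.
Implementing 2-descent for Jacobians of hyperelliptic curves.
\emph{Acta Arith.}, 98:245--277, 2001.

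\bibitem[Wan26]{Wan26}
P. Wang.
Bounding Selmer groups of superelliptic Jacobians via class groups.
arXiv:2609.02173.

\bibitem[Yu16]{Yu16}
M. Yu.
Selmer ranks of twists of hyperelliptic curves and superelliptic curves.
\emph{J. Number Theory}, 160:148--185, 2016.

\bibitem[YY22]{YY22}
H. Yoo and M. Yu.
Bounds for 2-Selmer ranks in terms of seminarrow class groups.
\emph{Pacific J. Math.}, 320:193--222, 2022.

\end{thebibliography}

\end{document}
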